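\documentclass[a4paper, 12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\eps{\varepsilon}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\A{\mathcal{A}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\D{\mathcal{D}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{On products of factorials modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all but $O(p^{5/6})$ residues modulo a prime $p$ are products of two factorials. The previous exponent, due to Grebennikov, Sagdeev, Semchankau and Vasilevskii, was $13/14$.
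We also treat factorials from an arbitrary interval of length $N$, where Wilson's theorem is of no help. Products of three of them give almost all residues once $N > p^{22/25+\eps}$, and products of five give all non-zero residues once $N > p^{40/41+\eps}$. Four and seven factorials, respectively, were needed before.
Finally, an interval of length $N = p^{o(1)}$ yields $N^{1-o(1)}$ distinct residues, which is the optimal exponent.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Modulo a large prime $p$, the numbers $1!, 2!, \dots, (p-1)!$ are expected to behave much like random non-zero residues. In particular, the set
$$
\A(p) \coloneqq \{n! \bmod p : 1 \le n \le p-1\}
$$
should have $(1 - 1/e + o(1))p$ elements. By the pigeonhole principle, every non-zero residue would then be a product of two factorials. Both statements are open.

Towards the second one, Garaev, Luca and Shparlinski \cite{GLS} showed that the product set $\A(p)\A(p)$ has density at least $5/8 + o(1)$. Chen and Dai \cite{CD} raised the constant to $3/4$, and Garc\'ia \cite{Garcia} to $41/48$. Full density was reached in \cite{GSSV}.

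\begin{theorem*}[\bf Grebennikov, Sagdeev, Semchankau, and Vasilevskii]
$$
|\A(p)\A(p)| \ge p - O\big(p^{13/14}(\log p)^{4/7}\big).
$$
\end{theorem*}

This gives $|\A(p)| \ge (\sqrt2 + o(1))\sqrt p$. Hu \cite{Hu} has since proved $|\A(p)| \gg p^{8/15}$ by incidence geometry, but as far as we know the estimate for the product set has not been improved. Our first result saves a power of $p$ in it.

\begin{theorem}\label{thm:product}
$$
|\A(p)\A(p)| \ge p - O(p^{5/6}).
$$
\end{theorem}

The proof in \cite{GSSV} builds on an idea of Garaev and Hern\'andez \cite{GH}. It places images of the polynomials $P_j(x) = (x+1)\cdots(x+j)$ inside $\A(p)\A(p)$ and bounds their union by the Cauchy--Schwarz inequality. It needs each $P_j$ to be almost injective, which confines $x$ to a short progression. We follow the same plan, but count values with multiplicity, so that $x$ may run over a progression of length comparable to $p$. A smooth weight, and an irreducibility lemma that covers composite $j$, remove the logarithms.

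Theorem \ref{thm:product} depends on Wilson's theorem, which turns quotients of factorials into products at the price of using both ends of the range $[1, p-1]$. It is natural to ask what remains true for a single short interval. From now on, $L \ge 0$ and $N \ge 1$ are integers with $L + N < p$, and
$$
\I \coloneqq \{L+1, \dots, L+N\}, \qquad \A_N \coloneqq \{n! \bmod p : n \in \I\}.
$$
All our bounds are uniform in $L$. For quotients, \cite{GSSV} gives $|\A_N/\A_N| = (1+o(1))p$ when $N > p^{7/8+\eps}$. Products are harder. By \cite{GLS}, we have $|\A_N\A_N| \gg N^{3/4}$, and products of four elements of $\A_N$ give almost all residues when $N > p^{6/7+\eps}$. Garaev and Pardo \cite{GP} obtained further bounds for $L = 0$, among them $|\A_N\A_N| \ge N^{1-o(1)}$ for $N < p^{3/5}$. We show that three factorials already give almost all residues.

\begin{theorem}\label{thm:interval}
We have
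\begin{align}
|\A_N/\A_N| &\ge p - O\big(p^{13/6}N^{-4/3}\big), \label{eq:quot}\\
|\A_N\A_N| &\gg N^{8/7}p^{-2/7}(\log p)^{-1}, \label{eq:two}\\
|\A_N\A_N\A_N| &\ge p - O\big(p^{18/7}N^{-25/14}\log p\big). \label{eq:three}
\end{align}
In particular, $|\A_N\A_N\A_N| = (1+o(1))p$ if $N > p^{22/25+\eps}$ for a fixed $\eps > 0$.
\end{theorem}

Up to a logarithmic factor, \eqref{eq:quot} is contained in \cite[Theorem 2]{GSSV} for $N \le p^{13/14}$. It improves on that theorem for longer intervals.

To represent \emph{every} non-zero residue, more factors are needed.

\begin{theorem*}[\bf Garaev, Luca, and Shparlinski]
Fix $\eps > 0$. Every non-zero residue modulo $p$ has the form $n_1! \cdots n_7!$ with all $n_i = O(p^{11/12+\eps})$.
\end{theorem*}

The exponent $11/12$ was lowered to $6/7$ in \cite{GSSV}. Its authors point out that no result with fewer than seven factors was known under the restriction $n_i = o(p)$. We reduce the number of factors to five, and also lower the exponent for seven.

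\begin{theorem}\label{thm:five}
Put $\theta_5 = 40/41$, $\theta_6 = 22/25$ and $\theta_7 = 17/21$. Fix $k \in \{5,6,7\}$ and $\eps > 0$, and let $N \ge p^{\theta_k + \eps}$. Then for every $a \not\equiv 0 \bmod p$ the congruence
$$
n_1! \cdots n_k! \equiv a \pmod p, \qquad n_1, \dots, n_k \in \I,
$$
has $\big(1 + O_\eps(p^{-\eps})\big)N^k/(p-1)$ solutions.
\end{theorem}

\begin{corollary}
Fix $\eps > 0$. Every non-zero residue modulo a large prime $p$ has the form $n_1!\,n_2!\,n_3!\,n_4!\,n_5!$ with all $n_i \le p^{40/41+\eps}$.
\end{corollary}

The argument of \cite{GLS} combines the maximum of the character sums $\sum_{n \in \I}\chi(n!)$ with their moments. We instead bound the number of characters for which the sum has a given size. This leads to the curves $P_j(x) = P_j(y)$ with $j$ well above $p^{1/4}$, where Weil's bound is too weak. We show that these curves have a bounded number of components, and apply the St\"ohr--Voloch bound to each of them. That bound has been used in a similar spirit for binomial exponential sums \cite{ShV}.

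Our last result concerns the set $\A_N$ itself for very short intervals. The quotients of consecutive factorials give $|\A_N| \ge \sqrt{N-1}$, and Klurman and Munsch \cite{KM} improved the constant for $N > p^{1/4+\eps}$. Longer chains of quotients, together with a result of Bourgain, Garaev, Konyagin and Shparlinski \cite{BGKS}, bring the exponent close to~$1$.

\begin{theorem}\label{thm:short}
Fix an integer $\nu \ge 2$ and $\eps > 0$. Suppose that $N < p^{1/(\nu^2-1)}$, or that $L = 0$ and $N < p^{1/\nu}$. Then
$$
|\A_N| \gg_{\nu, \eps} N^{1 - \frac{1}{\nu+1} - \eps}.
$$
\end{theorem}

These results fall short of the conjectures we started with. We cannot remove the exceptional set in Theorem \ref{thm:product}, we do not reach four factors in Theorem \ref{thm:five}, and we claim no new bound for $|\A(p)|$.

Section 2 collects notation and the results we quote. In Section 3 we factor the polynomials $P_j(x) - P_k(y)$, and in Section 4 we use this to study the values of $P_j$ on progressions. Theorem~\ref{thm:product} and \eqref{eq:quot} are proved in Section 5, the rest of Theorem \ref{thm:interval} and Theorem \ref{thm:five} in Section 6, and Theorem \ref{thm:short} in Section 7.

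\section{Conventions and Preliminary Results}

The prime $p$ is assumed to be large, and $\K$ is an algebraic closure of $\F_p$. The constants in $O$, $\ll$ and $\gg$ are absolute unless a subscript says otherwise. The letter $\chi$ denotes a multiplicative character modulo $p$, and $\chi_0$ is the principal one. For $j \ge 1$ we write
$$
P_j(x) = \prod_{i=1}^{j}(x+i).
$$

For a function $w : \F_p \to \mathbb{R}$ put
$$
\hat w(r) = \sum_{x \in \F_p} w(x)e^{-2\pi i rx/p}, \qquad \|w\|_* = \frac1p\sum_{r \in \F_p}|\hat w(r)|.
$$
For sets $U, V \subseteq \F_p$, let $(U * V)(x)$ be the number of pairs $(u,v) \in U \times V$ with $u + v = x$. The Cauchy--Schwarz inequality and Parseval's identity give
\begin{equation}\label{eq:wiener}
\|U * V\|_* \le \sqrt{|U||V|}.
\end{equation}

We quote three facts about plane curves. In all of them, $\phi \in \F_p[x,y]$ is absolutely irreducible of degree $d$ with $2 \le d < p$, and $Z(\phi)$ is its set of zeros in $\F_p^2$. For the first see \cite{AP}. For the second see \cite{Bombieri, CS} or \cite[Lemma 1]{GH}. The third was derived in \cite{Voloch} from \cite{SV}; see also \cite{ShV}.

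\begin{theorem*}[\bf Weil, Aubry--Perret]
$|Z(\phi)| = p + O(d^2\sqrt p)$.
\end{theorem*}

\begin{theorem*}[\bf Bombieri, Chalk--Smith]
For every non-zero $(r,s) \in \F_p^2$,
$$
\sum_{(x,y) \in Z(\phi)} e^{2\pi i(rx+sy)/p} = O(d^2\sqrt p).
$$
\end{theorem*}

\begin{theorem*}[\bf St\"ohr--Voloch]
$|Z(\phi)| \ll p + d^{4/3}p^{2/3}$.
\end{theorem*}

We also use Weil's bound for incomplete character sums (see \cite[Chapters 11 and 12]{IK}). If $\chi \ne \chi_0$, $1 \le j < p$, and $\J$ consists of at most $p$ consecutive integers, then
\begin{equation}\label{eq:weil-char}
\Big|\sum_{x \in \J}\chi(P_j(x))\Big| \ll j\sqrt p\log p.
\end{equation}

The next lemma is a weighted form of the point count used in \cite{GH, GSSV}.

\begin{lemma}\label{lem:weighted}
For $\phi$ as above and any $w : \F_p \to \mathbb{R}$,
$$
\sum_{(x,y) \in Z(\phi)} w(x)w(y) = \frac{\hat w(0)^2}{p} + O\big(\|w\|_*^2\, d^2\sqrt p\big).
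$$
\end{lemma}

\begin{proof}
By Fourier inversion, the left side equals
$$
\frac{1}{p^2}\sum_{r,s \in \F_p}\hat w(r)\hat w(s)\sum_{(x,y) \in Z(\phi)}e^{2\pi i(rx+sy)/p}.
$$
The inner sum is $p + O(d^2\sqrt p)$ for $r = s = 0$, and $O(d^2\sqrt p)$ otherwise.
\end{proof}

We shall pass from counts of large values to moments by a standard interpolation.

\begin{lemma}\label{lem:interpolation}
Let $2 < k < q$ and $A, B > 0$. Let $(z_i)$ be a finite family of non-negative numbers such that $\#\{i : z_i \ge t\} \le \min(At^{-2}, Bt^{-q})$ for all $t > 0$. Then
$$
\sum_i z_i^k \ll_{k,q} A^{\frac{q-k}{q-2}}B^{\frac{k-2}{q-2}}.
$$
\end{lemma}

\begin{proof}
The sum equals $k\int_0^\infty t^{k-1}\#\{i : z_i \ge t\}\,dt$. Splitting the integral at $t_0 = (B/A)^{1/(q-2)}$ bounds it by $O_{k,q}(At_0^{k-2} + Bt_0^{k-q})$.
\end{proof}

\section{Factorization of polynomials $P_j(x) - P_k(y)$}

In characteristic zero, the decompositions of $P_j$ and the reducibility of such differences were determined in \cite{BBKPT} and \cite{BST}. We need statements modulo $p$ for degrees as large as a power of $p$, and these do not follow by reduction. Prime degrees were treated in \cite{GSSV}.

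In this section $1 \le j \le \sqrt p$. It is convenient to centre the roots, so we put
$$
\Omega = \Big\{-\frac{j-1}{2}, -\frac{j-3}{2}, \dots, \frac{j-1}{2}\Big\} \subseteq \F_p, \qquad
F(x) = P_j\Big(x - \frac{j+1}{2}\Big) = \prod_{r \in \Omega}(x - r).
$$
The averages $m_k = j^{-1}\sum_{r \in \Omega}r^k$ vanish for odd $k$, and the formulas for sums of powers give
\begin{equation}\label{eq:moments}
m_2 = \frac{j^2-1}{12}, \quad m_4 = \frac{(j^2-1)(3j^2-7)}{240}, \quad m_6 = \frac{(j^2-1)(3j^4-18j^2+31)}{1344}.
\end{equation}

\begin{lemma}\label{lem:decomposition}
If $F = g \circ h$ with $g, h \in \K[x]$ and $\deg g \ge 2$, then $\deg h \le 2$.
\end{lemma}

\begin{proof}
Suppose that $e = \deg h \ge 3$, and let $\ell = \deg g$, so that $j = e\ell$ and $e < j$. After an affine change of the variable of $g$, we may assume that $h$ is monic and that
$$
F = (h - c_1)\cdots(h - c_\ell), \qquad c_1 + \dots + c_\ell = 0.
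$$
The sets $\Omega_i$ of roots of $h - c_i$ partition $\Omega$. For $0 \le k < e$, Newton's identities show that $\sum_{r \in \Omega_i}r^k$ does not depend on $i$ and equals the $k$-th power sum $\sigma_k$ of the roots of $h$. Taking $k = 2$ gives
\begin{equation}\label{eq:sigma}
\sigma_2 = \frac{jm_2}{\ell} = \frac{e(j^2-1)}{12}.
\end{equation}
Moreover, for the bilinear form $\langle u, v\rangle = \sum_{r \in \Omega}u(r)v(r)$ we get
\begin{equation}\label{eq:orth}
\langle h, x^k\rangle = (c_1 + \dots + c_\ell)\sigma_k = 0 \qquad (0 \le k < e).
\end{equation}

Thus $h$ ought to be the discrete Chebyshev polynomial of degree $e$. We check that the classical description of this polynomial holds in characteristic $p$. Put $b(x) = x^2 - j^2/4$ and
$$
(\D u)(x) = b(x + \tfrac12)\big(u(x+1) - u(x)\big) - b(x - \tfrac12)\big(u(x) - u(x-1)\big).
$$
Since $b(\pm j/2) = 0$, summation by parts gives
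$$
\langle \D u, v\rangle = -\sum_{r,\, r+1 \in \Omega}b(r + \tfrac12)\big(u(r+1) - u(r)\big)\big(v(r+1) - v(r)\big) = \langle u, \D v\rangle.
$$
By the binomial theorem,
\begin{equation}\label{eq:operator}
\D x^n = n(n+1)x^n - \gamma_n x^{n-2} + \cdots, \qquad \gamma_n = \frac{n(n-1)(3j^2 - n^2 + n - 1)}{12},
\end{equation}
where the omitted terms have degree at most $n - 4$.

The numbers $n(n+1)$ with $0 \le n < j$ are distinct modulo $p$. Hence for each such $n$ there is a monic $t_n$ of degree $n$ with $\D t_n = n(n+1)t_n$, and these polynomials are pairwise orthogonal. The form is non-degenerate on polynomials of degree less than $j$, because evaluation on $\Omega$ identifies it with the standard form on $\K^j$. Therefore $\langle t_n, t_n\rangle \ne 0$. Expanding $h$ in the basis $t_0, \dots, t_e$ and using \eqref{eq:orth}, we find that $h = t_e$.

Now \eqref{eq:operator} gives $h = x^e - \frac{\gamma_e}{4e-2}x^{e-2} + \cdots$, so that $\sigma_2 = \gamma_e/(2e-1)$. Comparing with \eqref{eq:sigma}, we obtain in $\F_p$
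$$
0 = (e-1)(3j^2 - e^2 + e - 1) - (2e-1)(j^2-1) = (e-2)(j-e)(j+e).
$$
This is impossible, since $3 \le e < j < p/2$.
\end{proof}

For $a \in \K$, the Dickson polynomial $D_{n,a}$ is given by $D_{n,a}(x + a/x) = x^n + (a/x)^n$. We use the following criterion from \cite{Fried, Turnwald}.

\begin{theorem*}[\bf Fried--Turnwald]
Let $f \in \K[x]$ have degree $n$ with $5 \le n < p$. Suppose that $f$ is not a composition of two polynomials of degree at least $2$, and is not of the form $\alpha D_{n,a}(x+\beta) + c$ with $\alpha, a, \beta, c \in \K$. Then $(f(x) - f(y))/(x-y)$ is irreducible over $\K$.
\end{theorem*}

To exclude the Dickson form, let $\mu_k$ be the average of $(r - \bar r)^k$ over the roots $r$ of $f$, where $\bar r$ is their mean. Since $D_{n,a}(x) = x^n - nax^{n-2} + \frac12 n(n-3)a^2x^{n-4} - \cdots$, Newton's identities show that a polynomial $\alpha D_{n,a}(x+\beta) + c$ of degree $5 \le n < p$ has $\mu_2 = 2a$, $\mu_3 = 0$ and $\mu_4 = 6a^2$. It therefore satisfies
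\begin{equation}\label{eq:dickson}
\mu_3 = 0 \qquad\text{and}\qquad 2\mu_4 - 3\mu_2^2 = 0.
\end{equation}

\begin{lemma}\label{lem:factors}
Let $1 \le j, k \le \sqrt p$.
\begin{enumerate}
\item[(i)] If $j \ge 5$ is odd, then $(P_j(x) - P_j(y))/(x-y)$ is absolutely irreducible.
\item[(ii)] If $j, k \ge 5$ are odd and distinct, then $P_j(x) - P_k(y)$ is absolutely irreducible.
\item[(iii)] For every $j$, the polynomial $P_j(x) - P_j(y)$ has at most $8$ irreducible factors over $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $j$ is odd, Lemma \ref{lem:decomposition} shows that $F$ is not a composition of polynomials of degree at least $2$. By \eqref{eq:moments},
$$
2m_4 - 3m_2^2 = \frac{(j^2-1)(j^2-9)}{240} \ne 0 \quad\text{in } \F_p.
$$
So $F$ violates \eqref{eq:dickson}, and the Fried--Turnwald theorem applies.

\smallskip
(ii) Let $t$ be transcendental over $\K$. The polynomials $P_j - t$ and $P_k - t$ are irreducible and separable over $\K(t)$. Let $G$ be the Galois group of their product. By (i), $G$ acts doubly transitively on the roots of each of them. Hence the two permutation characters are $1 + \psi_j$ and $1 + \psi_k$, where $\psi_j$ and $\psi_k$ are non-trivial irreducible complex characters of $G$. Their degrees $j-1$ and $k-1$ are different, so the permutation characters have inner product $1$.

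This means that $G$ is transitive on the pairs $(\xi, \eta)$ with $P_j(\xi) = P_k(\eta) = t$. Thus $P_k(y) - P_j(\xi)$ is irreducible over $\K(\xi)$. Since $\xi$ is transcendental and this polynomial is monic in $y$, the claim follows.

\smallskip
(iii) This is trivial for $j \le 8$ and follows from (i) for larger odd $j$. Let $j \ge 10$ be even. Then $F(x) = R(x^2)$, where $\deg R = j/2 \ge 5$. A decomposition $R = g \circ h$ with both degrees at least $2$ would give $F(x) = g(h(x^2))$, contrary to Lemma \ref{lem:decomposition}. The roots of $R$ are the squares of the elements of $\Omega$, so for $R$ we have
$$
\mu_3 = m_6 - 3m_2m_4 + 2m_2^3 = \frac{(j^2-1)(j^2-4)(j^2-16)}{3780} \ne 0 \quad\text{in } \F_p.
$$
By the Fried--Turnwald theorem, $\Phi(u,v) = (R(u) - R(v))/(u-v)$ is irreducible. We have
$$
F(x) - F(y) = (x-y)(x+y)\Phi(x^2, y^2).
$$

Let $\psi$ be an irreducible factor of $\Phi(x^2,y^2)$. The product of the four polynomials $\psi(\pm x, \pm y)$ has the form $\Psi(x^2,y^2)$. The polynomials $\Psi$ and $\Phi$ have infinitely many common zeros, so $\Phi$ divides $\Psi$. Hence $\Phi(x^2,y^2)$ has at most four irreducible factors, and $F(x) - F(y)$ has at most six.
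\end{proof}

\section{On values of polynomials $P_j$}

We first show that the images of a long progression cover almost everything.

\begin{lemma}\label{lem:cover}
Let $\J \subseteq \F_p$ be an arithmetic progression with $H \ge p^{7/8}$ distinct terms, and let $M = \lfloor H^{1/3}p^{-1/6}\rfloor$. Then the set $E$ of residues outside $P_1(\J) \cup \dots \cup P_M(\J)$ satisfies
$$
|E| \ll p^{13/6}H^{-4/3}.
$$
\end{lemma}

\begin{proof}
Put $h = \lceil H/2\rceil$. Choose progressions $U, V$ of $h$ terms each with $U + V \subseteq \J$, and let $w = (U * V)/h$. Then $w$ is supported on $\J$, and
$$
0 \le w \le 1, \qquad \hat w(0) = h, \qquad \|w\|_* \le 1,
$$
the last by \eqref{eq:wiener}.

Let $\mathcal M$ be the set of odd integers in $[5, M]$ and let $m = |\mathcal M|$. Since $\lfloor p^{1/8}\rfloor \le M \le p^{1/6}$, we have $m \gg M$, and Lemma \ref{lem:factors} applies to all $j, k \in \mathcal M$. Define
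$$
\rho(\lambda) = \sum_{j \in \mathcal M}\ \sum_{x \,:\, P_j(x) = \lambda}w(x).
$$
This function vanishes on $E$, and its sum over $\F_p$ is $mh$.

For distinct $j, k \in \mathcal M$, Lemmas \ref{lem:factors}(ii) and \ref{lem:weighted} give
$$
\sum_{P_j(x) = P_k(y)}w(x)w(y) = \frac{h^2}{p} + O(M^2\sqrt p).
$$
For $j = k$ the diagonal $x = y$ contributes at most $h$. The other solutions contribute at most $h^2/p + O(M^2\sqrt p)$, by Lemmas \ref{lem:factors}(i) and \ref{lem:weighted}. Summing over $j$ and $k$, we get
$$
|E|\Big(\frac{mh}{p}\Big)^2 \le \sum_{\lambda \in \F_p}\Big(\rho(\lambda) - \frac{mh}{p}\Big)^2 = \sum_{\lambda \in \F_p}\rho(\lambda)^2 - \frac{m^2h^2}{p} \ll mh + m^2M^2\sqrt p.
$$
Therefore
$$
|E| \ll \frac{p^2}{MH} + \frac{M^2p^{5/2}}{H^2} \ll p^{13/6}H^{-4/3}. \qedhere
$$
\end{proof}

For larger degrees we need only an upper bound on the number of coincidences. Put
$$
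\Delta(j) = \min\big(j^2p^{1/2},\ j^{4/3}p^{2/3}\big).
$$
For $j \le p^{1/4}$ the minimum is the first expression. For $j > p^{1/4}$ it is the second, and then $\Delta(j) > p$.

\begin{lemma}\label{lem:coincidences}
For $1 \le j \le \sqrt p$,
$$
\#\{(x,y) \in \I \times \I : P_j(x) \equiv P_j(y) \bmod p\} \ll N + \Delta(j).
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:factors}(iii), it is enough to count the zeros in $\I \times \I$ of one irreducible factor $\phi \in \K[x,y]$ of $P_j(x) - P_j(y)$.

If $\phi$ is not proportional to a polynomial over $\F_p$, then its zeros in $\F_p^2$ also lie on a different, conjugate curve. By B\'ezout's theorem there are at most $j^2 \le \Delta(j)$ of them. If $\phi$ is linear, it has at most $N$ zeros in $\I \times \I$. So let $\phi \in \F_p[x,y]$ have degree between $2$ and $j$.

For $j > p^{1/4}$, the St\"ohr--Voloch bound gives $|Z(\phi)| \ll \Delta(j)$. For $j \le p^{1/4}$, take $V = \{1, \dots, N\}$ and $U = \I - V$, as subsets of $\F_p$, and put $w = (U * V)/N$. Then $w \ge 0$, $w = 1$ on $\I$, $\hat w(0) \le 2N$, and $\|w\|_* \le \sqrt2$. Lemma \ref{lem:weighted} bounds the number of zeros in $\I \times \I$ by $O(N^2/p + j^2\sqrt p) = O(N + \Delta(j))$.
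\end{proof}

\section{On inequality $|\A(p)\A(p)| \ge p - O(p^{5/6})$}

\begin{proof}[Proof of Theorem \ref{thm:product}]
We pass from quotients to products as in \cite{GSSV}. Let $\J$ be the set of odd integers in $[1, p/2]$. For $x \in \J$, Wilson's theorem gives $x!\,(p-1-x)! \equiv (-1)^{x+1} = 1 \pmod p$. Hence, for $1 \le j \le p^{1/6}$,
$$
P_j(x) = \frac{(x+j)!}{x!} \equiv (x+j)!\,(p-1-x)! \pmod p,
$$
and both $x+j$ and $p-1-x$ lie in $[1, p-1]$. So $P_j(\J) \subseteq \A(p)\A(p)$. Since $|\J| \gg p$, Lemma \ref{lem:cover} shows that $\A(p)\A(p)$ misses $O(p^{13/6 - 4/3}) = O(p^{5/6})$ residues.
\end{proof}

\begin{proof}[Proof of \eqref{eq:quot}]
The bound is trivial for $N < 3p^{7/8}$. Otherwise apply Lemma \ref{lem:cover} to $\J = \{L+1, \dots, L + \lfloor N/2\rfloor\}$. For $x \in \J$ and $j \le M$, both $x$ and $x+j$ belong to $\I$, so $P_j(\J) \subseteq \A_N/\A_N$.
\end{proof}

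\section{On products of factorials from an interval}

Put
$$
S(\chi) = \sum_{n \in \I}\chi(n!), \qquad R(t) = \#\{\chi \ne \chi_0 : |S(\chi)| \ge tN\}.
$$
The first bound in the next lemma comes from the second moment estimate of \cite{GLS}, whose short proof we include. The other two are the new ingredient.

\begin{lemma}\label{lem:large}
For all $t > 0$,
$$
R(t) \ll \min\bigg(\frac{p}{N^{1/2}}\,t^{-2},\ \ \frac{p^{5/3}\log p}{N^2}\,t^{-20/3},\ \ \frac{p^{3/2}\log p}{N^2}\,t^{-8}\bigg).
$$
\end{lemma}

\begin{proof}
For $1 \le j < N$ let
$$
C_j(\chi) = \sum_{n = L+1}^{L+N-j}\chi((n+j)!)\,\overline{\chi(n!)} = \sum_{n = L+1}^{L+N-j}\chi(P_j(n)).
$$
Let $a_n = \chi(n!)$ for $n \in \I$, and $a_n = 0$ for all other integers $n$. For an integer $1 \le M \le N$ we have $MS(\chi) = \sum_n(a_{n+1} + \dots + a_{n+M})$, where fewer than $2N$ values of $n$ contribute. The Cauchy--Schwarz inequality gives van der Corput's bound
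\begin{equation}\label{eq:vdc}
|S(\chi)|^2 \le \frac{2N}{M}\bigg(N + 2\operatorname{Re}\sum_{j=1}^{M-1}\Big(1 - \frac jM\Big)C_j(\chi)\bigg).
\end{equation}

The congruence $P_j(n) \equiv 1$ has at most $j$ solutions, so $0 \le \sum_\chi C_j(\chi) \le pj$. Summing \eqref{eq:vdc} over all $\chi$, with $M = \lceil\sqrt N\,\rceil$, gives $\sum_\chi|S(\chi)|^2 \ll pN^{3/2}$. This proves the first bound.

For the other two we may assume that $R(t) > 0$, and so $t \le 1$. Take $M = \lceil 4t^{-2}\rceil$. Since $M \le 5t^{-2}$, both bounds follow from
\begin{equation}\label{eq:goal}
R(t) \ll \frac{pM^2\Delta(M)\log p}{N^2}.
\end{equation}
If $M > N$ or $M > \sqrt p$, then $M^2\Delta(M) \ge N^2$, and \eqref{eq:goal} follows from $R(t) < p$. So assume that $M \le \min(N, \sqrt p)$.

A character counted by $R(t)$ has $|S(\chi)|^2 \ge 4N^2/M$. By \eqref{eq:vdc}, it satisfies
\begin{equation}\label{eq:correlation}
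\sum_{j=1}^{M-1}|C_j(\chi)| \ge \frac N2.
\end{equation}
At least one such character exists, so \eqref{eq:weil-char} and \eqref{eq:correlation} give $N \ll M^2\sqrt p\log p$. It follows that
$$
N \ll \Delta(M)\log p.
$$
Indeed, this is the same inequality when $M \le p^{1/4}$, and otherwise $\Delta(M) > p > N$.

By orthogonality of characters and Lemma \ref{lem:coincidences}, every $j < M$ therefore satisfies
$$
\sum_\chi|C_j(\chi)|^2 \ll p\big(N + \Delta(j)\big) \ll p\,\Delta(M)\log p.
$$
Now square \eqref{eq:correlation}, apply the Cauchy--Schwarz inequality, and sum over the characters counted by $R(t)$:
$$
R(t)\,\frac{N^2}{4} \le M\sum_{j=1}^{M-1}\sum_\chi|C_j(\chi)|^2 \ll pM^2\Delta(M)\log p.
$$
This is \eqref{eq:goal}.
\end{proof}

Write $\Sigma_k = \sum_{\chi \ne \chi_0}|S(\chi)/N|^k$. We apply Lemma \ref{lem:interpolation} with $A$ of order $pN^{-1/2}$. For $k = 4, 5, 6$ we take $q = 20/3$ and $B$ of order $p^{5/3}N^{-2}\log p$, and obtain
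\begin{align}
\Sigma_4 &\ll A^{4/7}B^{3/7} \ll p^{9/7}N^{-8/7}\log p, \label{eq:s4}\\
\Sigma_5 &\ll A^{5/14}B^{9/14} \ll p^{10/7}N^{-41/28}\log p, \label{eq:s5}\\
\Sigma_6 &\ll A^{1/7}B^{6/7} \ll p^{11/7}N^{-25/14}\log p. \label{eq:s6}
\end{align}
For $k = 7$ we take $q = 8$ and $B$ of order $p^{3/2}N^{-2}\log p$, and obtain
\begin{equation}\label{eq:s7}
\Sigma_7 \ll A^{1/6}B^{5/6} \ll p^{17/12}N^{-7/4}\log p.
\end{equation}

For $a \in \F_p^*$, let $T_k(a)$ be the number of $(n_1, \dots, n_k) \in \I^k$ with $n_1!\cdots n_k! \equiv a \pmod p$. By orthogonality,
\begin{equation}\label{eq:count}
T_k(a) = \frac{1}{p-1}\sum_\chi S(\chi)^k\,\overline{\chi(a)}, \qquad \sum_{a \in \F_p^*}T_k(a)^2 = \frac{N^{2k}}{p-1}(1 + \Sigma_{2k}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
It remains to prove \eqref{eq:two} and \eqref{eq:three}. The sum of $T_k$ over $\F_p^*$ is $N^k$. By \eqref{eq:count} and the Cauchy--Schwarz inequality, the support of $T_k$ has at least
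$$
\frac{p-1}{1 + \Sigma_{2k}}
$$
elements. For $k = 2$ we get \eqref{eq:two} from \eqref{eq:s4}, whose right side exceeds $1$. For $k = 3$ the displayed quantity is at least $p - 1 - p\Sigma_6$, and \eqref{eq:s6} gives \eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Separating the principal character in \eqref{eq:count}, we get
$$
\Big|T_k(a) - \frac{N^k}{p-1}\Big| \le \frac{N^k}{p-1}\,\Sigma_k.
$$
The bounds \eqref{eq:s5}, \eqref{eq:s6} and \eqref{eq:s7} can be written as $\Sigma_k \ll (p^{\theta_k}/N)^{c_k}\log p$, with $c_5 = 41/28$, $c_6 = 25/14$ and $c_7 = 7/4$. Each $c_k$ exceeds $1$. Hence $\Sigma_k \ll_\eps p^{-\eps}$ for $N \ge p^{\theta_k+\eps}$.
\end{proof}

\begin{remark}
The St\"ohr--Voloch bound is what allows five factors. Without it we would have only the first and third bounds of Lemma \ref{lem:large}. These give $\Sigma_5 \ll (p/N)^{5/4}\log p$, which just fails even for the longest intervals.
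\end{remark}

\section{On inequality $|\A_N| \ge N^{1-o(1)}$}

We use the following result from \cite{BGKS}.

\begin{theorem*}[\bf Bourgain, Garaev, Konyagin, and Shparlinski]
Fix an integer $\nu \ge 2$ and $\eps > 0$, and let $N < p^{1/(\nu^2-1)}$. For every $s \in \F_p$ and $\lambda \in \F_p^*$, the congruence
$$
(x_1 + s)\cdots(x_\nu + s) \equiv \lambda \pmod p, \qquad 1 \le x_1, \dots, x_\nu \le N,
$$
has $O_{\nu,\eps}(N^\eps)$ solutions.
\end{theorem*}

If $s = 0$ and $N^\nu < p$, the congruence is an equation in integers, and the same conclusion follows from the divisor bound.

\begin{proof}[Proof of Theorem \ref{thm:short}]
Let $V = |\A_N|$. Consider the directed multigraph on $\A_N$ with an edge from $(n-1)!$ to $n!$, labelled $n$, for each $L+2 \le n \le L+N$. Add one special edge from $(L+N)!$ to $(L+1)!$. These $N$ edges form a closed trail, so every vertex $v$ has equal in-degree and out-degree, say $d(v) \ge 1$.

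We count walks with $\nu$ edges. Choose a walk at random, taking the first edge uniformly, and each later edge uniformly among those leaving the current vertex. Because the degrees are balanced, the vertex in any given position equals $v$ with probability $d(v)/N$. The entropy of the walk is therefore
$$
\log N + (\nu-1)\sum_v\frac{d(v)}{N}\log d(v) \ge \log N + (\nu-1)\log\frac NV,
$$
by convexity of $x\log x$. Hence there are at least $N^\nu/V^{\nu-1}$ walks.

On the other hand, fix the first vertex, the last vertex, and the positions at which the special edge is used. There are at most $2^\nu V^2$ such choices. Each edge multiplies the current vertex by a fixed non-zero residue, which for an ordinary edge is its label. So the product of the labels of the ordinary edges is a prescribed non-zero residue. There are at most $\nu$ such labels, they lie in $\I$, and they determine the walk. By the bounds quoted above there are $O_{\nu,\eps}(N^\eps)$ possibilities; this is trivial when there is at most one label.

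Thus $N^\nu/V^{\nu-1} \ll_{\nu,\eps} V^2N^\eps$. This gives $V^{\nu+1} \gg_{\nu,\eps} N^{\nu-\eps}$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} Y.~Aubry and M.~Perret, \emph{A Weil theorem for singular curves}, in: Arithmetic, Geometry and Coding Theory (Luminy, 1993), de Gruyter, 1996, 1--7.

\bibitem{BST} F.~Beukers, T.~N.~Shorey and R.~Tijdeman, \emph{Irreducibility of polynomials and arithmetic progressions with equal products of terms}, in: Number Theory in Progress, Vol.~1, de Gruyter, 1999, 11--26.

\bibitem{BBKPT} Yu.~F.~Bilu, B.~Brindza, P.~Kirschenhofer, \'A.~Pint\'er and R.~F.~Tichy, \emph{Diophantine equations and Bernoulli polynomials}, Compositio Math. \textbf{131} (2002), 173--188.

\bibitem{Bombieri} E.~Bombieri, \emph{On exponential sums in finite fields}, Amer. J. Math. \textbf{88} (1966), 71--105.

\bibitem{BGKS} J.~Bourgain, M.~Z.~Garaev, S.~V.~Konyagin and I.~E.~Shparlinski, \emph{On the hidden shifted power problem}, SIAM J. Comput. \textbf{41} (2012), 1524--1557.

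\bibitem{CS} J.~H.~H.~Chalk and R.~A.~Smith, \emph{On Bombieri's estimate for exponential sums}, Acta Arith. \textbf{18} (1971), 191--212.

\bibitem{CD} Y.-G.~Chen and L.-X.~Dai, \emph{Congruences with factorials modulo $p$}, Integers \textbf{6} (2006), A21.

\bibitem{Fried} M.~Fried, \emph{On a conjecture of Schur}, Michigan Math. J. \textbf{17} (1970), 41--55.

\bibitem{GH} M.~Z.~Garaev and J.~Hern\'andez, \emph{A note on $n!$ modulo $p$}, Monatsh. Math. \textbf{182} (2017), 23--31.

\bibitem{GLS} M.~Z.~Garaev, F.~Luca and I.~E.~Shparlinski, \emph{Character sums and congruences with $n!$}, Trans. Amer. Math. Soc. \textbf{356} (2004), 5089--5102.

\bibitem{GP} M.~Z.~Garaev and J.~C.~Pardo, \emph{Additive congruences with factorials modulo a prime}, arXiv:2508.12127.

\bibitem{Garcia} V.~C.~Garc\'ia, \emph{On the value set of $n!m!$ modulo a large prime}, Bol. Soc. Mat. Mexicana \textbf{13} (2007), 1--6.

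\bibitem{GSSV} A.~Grebennikov, A.~Sagdeev, A.~Semchankau and A.~Vasilevskii, \emph{On the sequence $n! \bmod p$}, Rev. Mat. Iberoam. \textbf{40} (2024), 637--648; arXiv:2204.01153 (whose numbering we follow).

\bibitem{Hu} X.~Hu, \emph{Factorial residues modulo a prime: beyond the square-root bound}, arXiv:2608.01781.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{KM} O.~Klurman and M.~Munsch, \emph{Distribution of factorials modulo $p$}, J. Th\'eor. Nombres Bordeaux \textbf{29} (2017), 169--177.

\bibitem{ShV} I.~E.~Shparlinski and J.~F.~Voloch, \emph{Binomial exponential sums}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{21} (2020), 931--941.

\bibitem{SV} K.-O.~St\"ohr and J.~F.~Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. (3) \textbf{52} (1986), 1--19.

\bibitem{Turnwald} G.~Turnwald, \emph{On Schur's conjecture}, J. Austral. Math. Soc. Ser.~A \textbf{58} (1995), 312--357.

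\bibitem{Voloch} J.~F.~Voloch, \emph{On the number of values taken by a polynomial over a finite field}, Acta Arith. \textbf{52} (1989), 197--201.

\end{thebibliography}

\end{document}
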